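\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.3cm, right=3.3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\ve}{\varepsilon}

\title{On the minimum degree of infinite $C_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Infinite graphs; four-cycles; minimum degree; Sidon sets; Chinese remainder theorem; probabilistic method.}
\subjclass[2020]{Primary 05C35; Secondary 05C63, 11B30.}

\begin{document}

\begin{abstract}
Given a graph $G$ on the positive integers, let $\delta(G_n)$ be the minimum degree of the subgraph induced by its first $n$ vertices. We construct a graph with no cycle of length four such that
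$$
\delta(G_n)\gg \frac{n^{\gamma}}{\log n},
\qquad \text{where }\ \gamma=1-\frac{1}{\sqrt3}=0.4226\ldots,
$$
for all large $n$. This improves on the exponent $\sqrt2-1=0.4142\ldots$ obtained by Cilleruelo, which is also the exponent of the densest known infinite Sidon sets.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $G$ be a graph with vertex set $\mathbb N:=\{1,2,\ldots\}$. We write $G_n$ for the subgraph induced by $\{1,\ldots,n\}$, and $\delta(G_n)$ for its minimum degree. A graph is $C_4$-free if it has no cycle of length four, that is, if any two of its vertices have at most one common neighbour. Define
$$
\alpha:=\sup\left\{a\ge 0:\ \text{some $C_4$-free graph $G$ on $\mathbb N$ has $\delta(G_n)\ge n^a$ for all large $n$}\right\}.
$$
Counting paths of length two shows that a $C_4$-free graph on $n$ vertices has minimum degree at most $\sqrt n+1$, so that $\alpha\le 1/2$. For a single value of $n$, this degree is asymptotically attained by graphs coming from projective planes \cite{Brown, ERS}. The difficulty in estimating $\alpha$ is that one graph has to work for all $n$.

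This is the graph version of a classical problem on Sidon sets, that is, sets $A\subseteq\mathbb N$ in which the sums $a+b$ with $a\le b$ are all distinct. Indeed, joining $x$ and $y$ whenever $x+y$ belongs to a Sidon set produces a $C_4$-free graph. Erd\H{o}s conjectured that, for each $\ve>0$, some Sidon set has at least $n^{1/2-\ve}$ elements up to $n$ for all large $n$. Ruzsa \cite{Ruzsa} found one with $n^{\sqrt2-1+o(1)}$ elements up to $n$, and an explicit example was given by Cilleruelo \cite{CillSidon}. This exponent is still the best known, see e.g. \cite{Tafula}.

In \cite{CillGraphs}, Cilleruelo constructed a $C_4$-free graph on $\mathbb N$ with
$$
\delta(G_n)\ge n^{\sqrt2-1+o(1)}.
$$
In the opposite direction, Conlon, Fox, and Sudakov \cite[Section 4]{CFS} proved that every $C_4$-free graph on $\mathbb N$ satisfies $\liminf_n \delta(G_n)/\sqrt n=0$; see also the account in \cite{STW}. To our knowledge, the best bounds for graphs have so far been the same as those for Sidon sets, namely
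$$
\sqrt2-1\le\alpha\le 1/2 .
$$
This leaves the following problem.

\begin{question}\label{q:main}
Is $\alpha>\sqrt2-1$? If so, is $\alpha=1/2$?
\end{question}

We settle the first part. The second part remains open, and our construction gives no new bound for Sidon sets.

\begin{thm}\label{thm:main}
Set $\gamma:=1-1/\sqrt3$. There exist a constant $c>0$ and a bipartite $C_4$-free graph $G$ on $\mathbb N$ such that
\begin{equation}\label{eq:main}
\delta(G_n)\ge c\,\frac{n^{\gamma}}{\log n}
\end{equation}
for all sufficiently large $n$.
\end{thm}

The graph in Theorem \ref{thm:main} is not built from a Sidon set. One side consists of integers, and the other of residue classes modulo a sparse set of primes. A class modulo $p$ is first joined to its elements up to about $p^2$. By the Chinese remainder theorem this creates no four-cycle, and every integer keeps gaining neighbours as larger primes appear. The class, however, stops at about $p$ neighbours. To raise its degree, we take integers of order $p^2$ which have not been joined to it, split the family of classes containing each of them into smaller blocks, and join each block to a new, much larger, integer. The four-cycles produced in this way are removed by deleting edges. The plan of treating close scales by an exact arithmetic argument and distant scales by deletion comes from \cite{Ruzsa, CillSidon}.

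\begin{cor}\label{cor:alpha}
We have $\alpha\ge 1-1/\sqrt3>\sqrt2-1$.
\end{cor}

Section \ref{sec:prelim} contains three lemmas, and both results are proved in Section \ref{sec:proofs}.

\section{Preliminary results}\label{sec:prelim}

The primes in our construction have to avoid many prescribed sets at once. A random choice is enough for this.

\begin{lem}\label{lem:random}
Let $\mathcal Q$ be a finite set, and let $k\le|\mathcal Q|$ and $N<2^k$ be positive integers. Suppose that $B_1,\ldots,B_N\subseteq\mathcal Q$ have at most $|\mathcal Q|/16$ elements each. Then there is a set $\mathcal P\subseteq\mathcal Q$ with $|\mathcal P|=k$ such that $|\mathcal P\cap B_i|<k/2$ for all $i$.
\end{lem}
\begin{proof}
Take a uniformly random sequence of $k$ distinct elements of $\mathcal Q$, and let $\mathcal P$ be the set of its terms. Put $j:=\lceil k/2\rceil$. The terms in $j$ prescribed positions all belong to $B_i$ with probability at most
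$$
\left(|B_i|/|\mathcal Q|\right)^j\le 16^{-j}\le 4^{-k}.
$$
There are at most $2^k$ choices for these positions, so $\mathrm{Pr}(|\mathcal P\cap B_i|\ge k/2)\le 2^{-k}$. Since $N<2^k$, with positive probability this event fails for every $i$.
\end{proof}

Residue classes are always regarded as subsets of $\mathbb Z$. The next observation is the familiar one behind Chinese remainder codes, cf. \cite{GRS}.

\begin{lem}\label{lem:crt}
Let $w\ne w'$ be residue classes whose moduli are primes greater than $P$. Then $w\cap w'$ has at most one element in $[0,P^2)$.
\end{lem}
\begin{proof}
If the moduli $p,p'$ coincide, then $w\cap w'=\emptyset$. Otherwise $w\cap w'$ is a residue class modulo $pp'>P^2$.
\end{proof}

Our last lemma is the splitting step. It uses the standard device from design theory of breaking up a block by means of the lines of an affine plane.

\begin{lem}\label{lem:split}
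Let $P\ge1$, let $\mathcal P$ be a set of $k\ge 1$ primes in $(P,2P]$, and let $R$ be the set of all residue classes modulo the primes in $\mathcal P$. Fix a real $D\ge k$ and a positive integer $K$ with $K^2\le k$. Then there is a positive integer
$$
M\le 9PDK/k
$$
with the following property. For each set $I$ of $M$ consecutive integers, there exist a set $Y$, a map $\mu:Y\to I$, and a bipartite graph between $Y$ and $R$ such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a} $|Y|\le 18PDk/K$;
\item\label{b} each $y\in Y$ has at most $K$ neighbours, and all of them contain $\mu(y)$;
\item\label{c} each $w\in R$ has at least $D$ and at most $9D$ neighbours;
\item\label{d} distinct $y,y'\in Y$ with $\mu(y)=\mu(y')$ have at most one common neighbour.
\end{enumerate}
\end{lem}
\begin{proof}
By Bertrand's postulate there is a prime $\ell\in[k/K,2k/K]$. Note that $K\le \ell\le 2D$. Put $u:=\lceil D/\ell\rceil$ and $M:=\lceil 2Pu\rceil$. Then $D\le u\ell\le 3D$ and
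$$
M\le 3Pu\le 9PD/\ell\le 9PDK/k.
$$
Fix a set $X\subseteq\mathbb F_\ell$ with $K$ elements. Since $K\ell\ge k$, we can assign distinct points $(x_p,z_p)\in X\times\mathbb F_\ell$ to the primes $p\in\mathcal P$. Define
$$
Y:=I\times\mathbb F_\ell\times\mathbb F_\ell
\quad\text{ and }\quad
\mu(h,a,b):=h,
$$
and join $(h,a,b)$ to the class $h+p\mathbb Z$ for each $p\in\mathcal P$ such that $z_p=ax_p+b$.

We have $|Y|=M\ell^2\le 9PD\ell\le 18PDk/K$, which is \ref{a}. The line $z=ax+b$ has $K$ points in $X\times\mathbb F_\ell$, which gives \ref{b}. A class modulo $p\in\mathcal P$ contains at least $\lfloor M/p\rfloor\ge u$ and at most $\lceil M/p\rceil\le 3u$ elements of $I$, and exactly $\ell$ pairs $(a,b)$ satisfy $z_p=ax_p+b$. Its degree therefore lies between $u\ell$ and $3u\ell$, and \ref{c} follows. Finally, \ref{d} holds because two distinct lines share at most one point.
\end{proof}

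\section{Proofs}\label{sec:proofs}

We build $G$ on the disjoint union of $\mathbb N$ and a countable set of residue classes, and we number its vertices only in the last step. Until then, an \emph{integer} is a vertex of the first kind and a \emph{class} is a vertex of the second kind.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\beta:=1-\gamma=1/\sqrt3$ and $\ve:=2^{-11}$. We will use the inequalities $\gamma<1/2$ and $\beta-\gamma>1/7$, together with the identities
\begin{equation}\label{eq:identities}
\frac{\gamma}{\beta}=2\beta-\gamma=\sqrt3-1
\quad\text{ and }\quad
\frac{\gamma}{\beta}\left(1-\frac{\gamma}{2}\right)=\frac{1-\beta^2}{2\beta}=\beta .
\end{equation}

\medskip

\textbf{Parameters.} For each $t\ge1$, define
$$
P_t:=2^{\beta t},\qquad k_t:=\lfloor 2^{\gamma t}\rfloor,\qquad D_t:=\ve\, 2^{\gamma t}/t,
$$
and let $\mathcal Q_t$ be the set of primes in $(P_t,P_{t+1}]\subseteq(P_t,2P_t]$. By the prime number theorem, $t|\mathcal Q_t|/P_t$ tends to $(2^\beta-1)/(\beta\log2)>1$. Since also $2\beta>1$ and $2^\gamma>5/4$, we can fix $t_0\ge 3$ such that
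\begin{equation}\label{eq:large}
|\mathcal Q_t|\ge \frac{P_t}{t}\ge k_t>t+2,
\qquad
2^{t+3}\le P_t^2,
\qquad
D_{t+1}\ge\frac54D_t,
\qquad
\frac{P_{t+1}}{t+1}\ge\frac{P_t}{t}
\end{equation}
for all $t\ge t_0$. For $s\ge0$, put $Z_s:=\mathbb N\cap[2^s,2^{s+1})$. If $s\ge 1$, the \emph{lower half} and the \emph{upper half} of $Z_s$ are the sets of its $2^{s-1}$ smallest and $2^{s-1}$ largest elements.

Call a pair $(t,s)$ of positive integers \emph{distant} if $t\ge t_0$ and $P_t\le D_s$. For such a pair we have $\beta t\le\gamma s$, hence
\begin{equation}\label{eq:distant}
t\le(\sqrt3-1)s
\quad\text{ and }\quad
2^s\ge P_t^{2}.
\end{equation}
As $t\ge3$, the first inequality gives $s\ge t+2$. To each distant pair we attach the integer
$$
K_{t,s}:=\max\left\{1,\lfloor 2^{t-\beta s}\rfloor\right\}.
$$
From $t\le\gamma s/\beta$ and \eqref{eq:identities} we get $t-\beta s\le(\beta-\gamma)s$ and $t-\beta s\le\gamma t/2$. Therefore
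\begin{equation}\label{eq:K}
2^{t-\beta s-1}\le K_{t,s}\le 2^{(\beta-\gamma)s}
\quad\text{ and }\quad
K_{t,s}^2\le k_t .
\end{equation}

\medskip

\textbf{Short and long edges.} For each $t\ge t_0$ we will select a set $\mathcal P_t\subseteq\mathcal Q_t$ with $|\mathcal P_t|=k_t$. The estimates in this step and in the next one hold for every such selection. Let $R_t$ be the set of all residue classes modulo the primes in $\mathcal P_t$, so that
\begin{equation}\label{eq:sizeR}
|R_t|\le 2P_tk_t\le 2^{t+1}.
\end{equation}
We define a bipartite graph $H$ between $\mathbb N$ and $\bigcup_{t\ge t_0}R_t$ with two kinds of edges.

First, a class $w\in R_t$ is joined by a \emph{short edge} to every $m\in\mathbb N$ such that
$$
m\in w\quad\text{ and }\quad m<P_t^2/2 .
$$

Second, for each distant pair $(t,s)$, apply Lemma \ref{lem:split} to $\mathcal P_t$ with $P=P_t$, $D=D_s$, and $K=K_{t,s}$. Its hypotheses hold by \eqref{eq:K} and because $D_s\ge P_t\ge k_t$. Let $M_{t,s}$ be the resulting integer. We have to specify a set $I_{t,s}$ of $M_{t,s}$ consecutive integers. If $K_{t,s}=1$, take any such set. If $K_{t,s}\ge2$, then $K_{t,s}\le 2^{t-\beta s}$, and so
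$$
M_{t,s}\le\frac{9P_tD_sK_{t,s}}{k_t}\le 18\ve P_t^2\,2^{-(\beta-\gamma)s}.
$$
For fixed $t$, these numbers add up to at most $18\ve P_t^2\sum_{s\ge1}2^{-s/7}<P_t^2/4$. Hence, laying the intervals one after the other from $\lceil P_t^2/2\rceil$ onwards, in increasing order of $s$, we ensure that for each $t$
\begin{equation}\label{eq:intervals}
\text{the sets $I_{t,s}$ with $K_{t,s}\ge2$ are pairwise disjoint subsets of $[P_t^2/2,P_t^2)$.}
\end{equation}
Lemma \ref{lem:split} now provides a set $Y_{t,s}$, a map $\mu:Y_{t,s}\to I_{t,s}$, and a bipartite graph between $Y_{t,s}$ and $R_t$. By Lemma \ref{lem:split}\ref{a} and \eqref{eq:K},
$$
|Y_{t,s}|\le 18\cdot 2^{t}D_s\cdot 2^{\beta s-t+1}=36\ve\,2^s/s .
$$
For a given $s$ there are fewer than $s$ distant pairs $(t,s)$, and $36\ve<1/2$. We may therefore identify the corresponding sets $Y_{t,s}$ with pairwise disjoint subsets of the upper half of $Z_s$. The edges between $Y_{t,s}$ and $R_t$ are the \emph{long edges} of $H$.

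By \eqref{eq:distant}, the integer endpoint of a long edge at a class in $R_t$ is at least $P_t^2$. Thus
\begin{equation}\label{eq:type}
\text{an edge of $H$ between $m\in\mathbb N$ and $w\in R_t$ is short if and only if $m<P_t^2/2$.}
\end{equation}

\medskip

\textbf{Forbidden primes.} For $m\in\mathbb N$, let $S(m)$ be the set of integers $m'<m$ which are adjacent in $H$ to some class joined to $m$ by a long edge. We say that a prime is \emph{forbidden for $m$} if it divides $m-m'$ for some $m'\in S(m)$.

If $m$ belongs to none of the sets $Y_{t,s}$, then $S(m)=\emptyset$. Suppose that $m\in Y_{t,s}$. Then $m$ lies on at most $K_{t,s}$ long edges, all of them ending in $R_t$. A class in $R_t$ lies on at most $P_t/2+1\le D_s$ short edges. Moreover, by Lemma \ref{lem:split}\ref{c} and \eqref{eq:large}, the number of its long edges ending below $m$ is at most
$$
\sum_{t_0\le j\le s}9D_j\le 9D_s\sum_{i\ge0}(4/5)^i=45D_s .
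$$
Using \eqref{eq:K} once more, we obtain
\begin{equation}\label{eq:S}
|S(m)|\le 46K_{t,s}D_s\le 46\ve P_s/s
\qquad\text{for all }m\in Y_{t,s}.
\end{equation}

\medskip

\textbf{Choice of the primes and definition of $G$.} We select the sets $\mathcal P_t$ recursively, in such a way that
\begin{equation}\label{eq:choice}
\text{for each $m<2^{t+2}$, fewer than $k_t/2$ primes of $\mathcal P_t$ are forbidden for $m$.}
\end{equation}
Let $t\ge t_0$, and assume that $\mathcal P_u$ is known whenever $t_0\le u<t$. A distant pair $(u,s)$ with $s\le t+1$ has $u\le s-2<t$. Hence all long edges ending in $Z_0\cup\cdots\cup Z_{t+1}$ can be put in place before $\mathcal P_t$ is selected, and this determines $S(m)$ for every $m<2^{t+2}$.

Fix such an $m$. Each difference $m-m'$ with $m'\in S(m)$ is positive and smaller than $P_t^2$, so it has at most one prime factor in $\mathcal Q_t$. By \eqref{eq:S} and \eqref{eq:large}, the set $B_m$ of primes in $\mathcal Q_t$ which are forbidden for $m$ satisfies
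$$
|B_m|\le|S(m)|\le 46\ve\,\frac{P_{t+1}}{t+1}\le 92\ve\,\frac{P_t}{t}\le\frac{|\mathcal Q_t|}{16}.
$$
There are fewer than $2^{t+2}<2^{k_t}$ values of $m$, and $k_t\le|\mathcal Q_t|$. Lemma \ref{lem:random} therefore yields a set $\mathcal P_t\subseteq\mathcal Q_t$ of size $k_t$ for which \eqref{eq:choice} holds.

This completes the definition of $H$. The graph $G$ is obtained from $H$ by deleting, for every $m\in\mathbb N$, the short edges between $m$ and the classes whose modulus is forbidden for $m$.

\medskip

\textbf{Absence of four-cycles.} Suppose that integers $m'<m$ and distinct classes $w\in R_t$ and $w'\in R_{t'}$ span a four-cycle in $G$. We distinguish three cases, according to the two edges at $m$.

\smallskip

\emph{Case 1: both edges are short.} Assume, by symmetry, that $t\le t'$. Since $m'<m<P_t^2/2$, the edges at $m'$ are short by \eqref{eq:type}. Thus $m$ and $m'$ are two elements of $w\cap w'$ in $[0,P_t^2)$, against Lemma \ref{lem:crt}.

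\smallskip

\emph{Case 2: one edge is long and the other is short.} Say that $mw$ is long and $mw'$ is short. Then $m'\in S(m)$. By \eqref{eq:type}, the edge $m'w'$ is short as well. Hence $m,m'\in w'$, and the modulus of $w'$ divides $m-m'$. This modulus is forbidden for $m$, so $mw'$ is not an edge of $G$, a contradiction.

\smallskip

\emph{Case 3: both edges are long.} The sets $Y_{t,s}$ are pairwise disjoint, so $t=t'$ and $m\in Y_{t,s}$ for some $s$. By Lemma \ref{lem:split}\ref{b}, we have $K_{t,s}\ge2$ and $\mu(m)\in w\cap w'$. By \eqref{eq:intervals} and Lemma \ref{lem:crt}, the integer $\mu(m)$ is at least $P_t^2/2$, and it is the only element of $w\cap w'$ in $[0,P_t^2)$.

If $m'<P_t^2/2$, then both edges at $m'$ are short, so $m'$ is another element of $w\cap w'$ in $[0,P_t^2)$, which is impossible. Otherwise both edges at $m'$ are long. In that case $m'\in Y_{t,s'}$ for some $s'$ with $K_{t,s'}\ge2$, and $\mu(m')$ is an element of $w\cap w'$ in $[0,P_t^2)$. It follows that $\mu(m')=\mu(m)$, and then $s'=s$ by \eqref{eq:intervals}. This contradicts Lemma \ref{lem:split}\ref{d}.

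\smallskip

Hence $G$ is $C_4$-free.

\medskip

\textbf{Minimum degree.} Number the vertices of $G$ by listing the finite sets
$$
Z_0,\ Z_1,\ \ldots,\ Z_{t_0},\ R_{t_0},\ Z_{t_0+1},\ R_{t_0+1},\ Z_{t_0+2},\ R_{t_0+2},\ \ldots
$$
in this order, with an arbitrary order inside each set. Let $n$ be large, and let $t$ be the largest index such that $R_t$ lies entirely among the first $n$ vertices. Then $G_n$ contains $R_t$ and $Z_0\cup\cdots\cup Z_t$. Moreover, each of its vertices is either an integer smaller than $2^{t+2}$ or a class in some $R_u$ with $u\le t+1$. In view of \eqref{eq:sizeR},
\begin{equation}\label{eq:n}
2^t\le n\le 2^{t+4}.
\end{equation}
We claim that every vertex has at least $D_t/32-1$ neighbours in $G_n$.

Consider an integer $m<2^{t+2}$. By \eqref{eq:large} we have $m<P_t^2/2$, so $H$ has a short edge between $m$ and $m+p\mathbb Z\in R_t$ for each $p\in\mathcal P_t$. By \eqref{eq:choice}, more than $k_t/2\ge D_t$ of these edges belong to $G$.

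Consider now a class $w\in R_u$ with $u\le t+1$, and let $p$ be its modulus. If $(u,t)$ is distant, then Lemma \ref{lem:split}\ref{c} gives at least $D_t$ long edges between $w$ and $Y_{u,t}\subseteq Z_t$, and none of them was deleted. It remains to deal with the case $P_u>D_t$. Let $s$ be the largest integer such that
$$
s\le t\quad\text{ and }\quad 2^{s+2}\le P_u^2 ;
$$
note that $s\ge t_0$ by \eqref{eq:large}. Every $m$ in the lower half of $Z_s$ satisfies $m<P_u^2/2$ and $S(m)=\emptyset$. So $w$ is adjacent in $G_n$ to all its elements in that half, of which there are at least $2^{s-1}/p-1$. If $s=t$, then $p\le P_{t+2}\le 4P_t$ gives
$$
\frac{2^{s-1}}{p}\ge\frac{2^{\gamma t}}{8}\ge D_t .
$$
If $s<t$, then $2^{s+3}>P_u^2$, and $p\le 2P_u$ gives
$$
\frac{2^{s-1}}{p}>\frac{P_u}{32}>\frac{D_t}{32}.
$$
This proves the claim. Together with \eqref{eq:n}, it yields
$$
\delta(G_n)\ge\frac{\ve\,2^{\gamma t}}{32\,t}-1\ge\frac{\ve\,(n/16)^{\gamma}}{32\log_2 n}-1,
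$$
and \eqref{eq:main} follows.
\end{proof}

\medskip

\begin{proof}[Proof of Corollary \ref{cor:alpha}]
For each $a<\gamma$, the graph of Theorem \ref{thm:main} satisfies $\delta(G_n)\ge n^a$ for all large $n$. Hence $\alpha\ge\gamma$. Lastly, $\gamma>0.422>0.415>\sqrt2-1$.
\end{proof}

\end{document}
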